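\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[marginratio={1:1,1:1}]{geometry}
\usepackage{microtype}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\theoremstyle{remark}
\newtheorem{step}{Step}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}

\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
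\newcommand{\EE}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\TT}{\mathcal T}
\newcommand{\VV}{\mathcal V}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\one}{\mathbf 1}

\newcommand{\what}{\widehat}
\newcommand{\wilde}{\widetilde}
\newcommand{\inv}{^{-1}}
\newcommand{\midtext}[1]{\quad\text{#1}\quad}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\prim}{Prim}

\newcommand{\secref}[1]{Section~\ref{#1}}
\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\corref}[1]{Corollary~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}
\newcommand{\propref}[1]{Proposition~\ref{#1}}
\newcommand{\remref}[1]{Remark~\ref{#1}}
\newcommand{\exref}[1]{Example~\ref{#1}}
\newcommand{\appxref}[1]{Appendix~\ref{#1}}

\begin{document}

\title[Reconstructing rings from $ax+b$-semigroup $C^*$-algebras]{Reconstructing rings from the right regular $C^*$-algebras of their $ax+b$-semigroups}
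\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $R$ be an integral domain that is finitely generated over $\Z$ or over a field, and is not itself a field. We prove that the $C^*$-algebra generated by the right regular representation of the $ax+b$-semigroup of $R$ determines $R$ among all integral domains. In fact, its primitive ideal space already does. This applies to rings of integers and orders in global fields, and to coordinate rings of irreducible affine varieties of any positive dimension. For rings of algebraic integers we also prove a duality theorem, which identifies the algebra, up to Morita equivalence, with the crossed product of Cuntz, Deninger, and Laca enlarged by the infinite places.

An appendix gives a condition under which a coset-preserving homeomorphism of compact abelian groups must be affine.
\end{abstract}

\maketitle

\section*{Introduction}

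In \cite{cuntzq} Cuntz attaches a simple $C^*$-algebra to the affine maps $x\mapsto ax+b$ of the integers. Cuntz and Li \cite{CLintegral, CLintegral2} extend the construction to the $ax+b$-semigroup $R\rtimes R^\times$ of the ring of integers $R$ in a number field $K$, and Kaliszewski, Omland, and Quigg \cite{KOQ} extend it to the $a$-adic numbers. A basic problem, raised for the $a$-adic algebras in \cite[Section~5]{KOQ}, is to decide how much of the arithmetic input can be read off from such an algebra. For the simple algebras, very little survives. By Barlak, Omland, and Stammeier \cite{BOS} and Bruce, Kubota, and Takeishi \cite{BKT}, the algebra $\QQ_P$ of a set $P$ of primes remembers only $\lvert P\rvert$ and $\gcd\{p-1:p\in P\}$. By Li and L\"uck \cite{LiLuck}, all number fields give the same ring $C^*$-algebra.

Nonsimple algebras do better. Cuntz, Deninger, and Laca \cite{CDL} study the algebra $C^*_\lambda(R\rtimes R^\times)$ generated by the left regular representation. Its primitive ideal space is the same for all number fields, by Echterhoff and Laca \cite{EL}. Nevertheless, Li \cite{LiInv} recovers the zeta function of $K$ from the $K$-theory of its quotients, given the number of roots of unity (see also \cite{BLcong}). Bruce and Li \cite{BLrigid} recover $K$ itself when the canonical Cartan subalgebra is part of the data.

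There are also $C^*$-algebras that determine a number field with no extra data. Kubota and Takeishi \cite{KT} prove this for the Bost-Connes algebra, and Bruce and Takeishi \cite{BT, BTfull} for the crossed products of the finite and the full adele ring by $K^*$. These algebras are defined in terms of adeles, and we know of no corresponding result for rings of dimension greater than one.

Our aim is to show that the $ax+b$-semigroup provides a complete invariant in every dimension, once it is made to act on itself from the right. For an integral domain $R$, let
\[
\TT_R=C^*_\rho(R\rtimes R^\times)
\]
be the $C^*$-algebra on $\ell^2(R\times R^\times)$ generated by the unitaries $U_b$ and the isometries $V_a$, for $b\in R$ and $a\in R^\times=R\setminus\{0\}$, given by
\[
U_b\delta_{(d,c)}=\delta_{(d+cb,c)}\midtext{and}V_a\delta_{(d,c)}=\delta_{(d,ca)}.
\]
Cuntz, Echterhoff, and Li \cite{CEL} show that for rings of algebraic integers this algebra has the same $K$-theory as the left regular one. Its analogue over the natural numbers is studied by an Huef, Laca, and Raeburn \cite{aHLR}.

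We say that an integral domain is \emph{of finite type} if it is finitely generated as an algebra over $\Z$ or over a field, and is not a field. The main result (\thmref{reconstruction} and \corref{complete}) is that for $R$ of finite type and an arbitrary integral domain $S$,
\[
R\cong S
\quad\Longleftrightarrow\quad
\TT_R\cong\TT_S
\quad\Longleftrightarrow\quad
\prim\TT_R\cong\prim\TT_S.
\]
Moreover, each homeomorphism of the primitive ideal spaces singles out a ring isomorphism. There is no restriction on the dimension, the characteristic, or the singularities of $R$, and the ground field may be uncountable. No Cartan subalgebra, time evolution, or $K$-theory computation is involved. The theorem concerns the right regular algebra only; its analogue for the left regular algebra is false (\remref{left}).

The starting point is the duality of \cite{KOQ}, which passes through the solenoids $\what N$ dual to the subgroups $N$ of $\Q$. We assemble these solenoids, and their analogues over $R$, into one space on which the multiplicative group $K^*$ of the fraction field acts. The isotropy groups of this action are defined by congruences $x\equiv 1$, so they carry information about the addition in $R$, and they turn out to be visible in the topology of $\prim\TT_R$. The idea of recovering addition from a multiplicative group with its congruence subgroups goes back to Uchida \cite{Uchida}; a version for number fields due to Hoshi \cite{Hoshi} is used in \cite{BT}. Here we see the valuations only up to sign, we do not see those at infinity, and one of the two fields is arbitrary. We therefore use a different argument, based on Hilbert's irreducibility theorem.

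The first section introduces the bundle of solenoids and its isotropy groups. In \secref{algebras} we realize $\TT_R$ as a corner of the associated crossed product and describe its primitive ideals. \secref{duality-section} contains a duality theorem in the spirit of \cite{CLintegral2, KOQ}, which relates $\TT_R$ to the dynamical system of \cite{CDL}.

The proof of \thmref{reconstruction} rests on the results about valuations in \secref{valuations} and on a rigidity property of compact abelian groups, proved in general form in \appxref{appendix}. Consequences for isomorphisms and automorphisms are collected in \secref{isomorphisms}.

\section{The solenoid bundle}\label{bundle}

In this section and the next, $R$ is any infinite integral domain and $K$ is its fraction field, both with the discrete topology. The unit group of a ring $\OO$ is denoted by $\OO^*$. No countability is assumed.

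Let $Y_R$ be the set of all subsets $N\neq\{0\}$ of $K$ that lie in the closure of $\{xR:x\in K^*\}$ in $\{0,1\}^K$. Thus, for $N\in Y_R$ and every finite $F\subset K$ there is an $x\in K^*$ with
\[
N\cap F=xR\cap F.
\]
Every $N\in Y_R$ is an $R$-submodule of $K$. If $T\subset R^\times$ is a submonoid, then $T\inv N$ is the directed union of the modules $s\inv N$ for $s\in T$, so it belongs to $Y_R$ as well. In particular, $Y_R$ contains $K$ and all other localizations of $R$.

\begin{defn}
The \emph{solenoid bundle} of $R$ is
\[
\Sigma=\Sigma_R=\{(N,\chi):N\in Y_R,\ \chi\in\what N\}.
\]
We extend $\chi$ by zero to a function $K\to\T\cup\{0\}$, and give $\Sigma$ the topology of pointwise convergence. The group $K^*$ acts on $\Sigma$ by
\[
x\cdot(N,\chi)=\bigl(x\inv N,\ q\mapsto\chi(xq)\bigr).
\]
We write $\one$ for the fixed point consisting of $K$ and its trivial character.
\end{defn}

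For $q\in K^*$ the set $\Sigma_q=\{(N,\chi):q\in N\}$ is open in $\Sigma$ and closed in the compact space $(\T\cup\{0\})^K$. These sets cover $\Sigma$, so $\Sigma$ is a locally compact Hausdorff space. They are all translates of $\Sigma_1$.

\begin{lem}\label{orbits}
The orbits of the points $(R,\chi)$, for $\chi\in\what R$, have dense union in $\Sigma$. The closure of every orbit in $\Sigma$ contains $\one$.
\end{lem}

\begin{proof}
Let $(N,\chi)\in\Sigma$ and let $F\subset K$ be finite. Choose $x$ with $N\cap F=xR\cap F$. The restriction of $\chi$ to the group generated by $N\cap F$ extends to a character of $xR$, and this character agrees with $\chi$ on $F$. This proves the first statement.

Next, $M=\{x\in K:xF\subset N\}$ is a nonzero $R$-submodule of $K$, hence infinite. The map $x\mapsto(\chi(xq))_{q\in F}$ is a homomorphism from $M$ into the compact group $\T^F$. By the pigeonhole principle, it sends nonzero elements $x$ arbitrarily close to the identity. For such $x$, the point $x\cdot(N,\chi)$ is close to $\one$ on $F$.
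\end{proof}

For $(N,\chi)\in\Sigma$ put
\[
\OO_N=\{z\in K:zN\subset N\}\midtext{and}I_\chi=\{z\in\OO_N:\chi(zN)=1\}.
\]
Then $\OO_N$ is a ring containing $R$, and $I_\chi$ is an ideal of $\OO_N$. The isotropy group of $(N,\chi)$ is
\begin{equation}\label{isotropy}
\OO_N^*\cap(1+I_\chi).
\end{equation}

\begin{defn}
A \emph{congruence group} of $R$ is an intersection of isotropy groups of points of $\Sigma_R$. The set of congruence groups is denoted by $\CC_R$, and we call those different from $K^*$ \emph{proper}. A subring of $K$ is \emph{admissible} for $R$ if it is an intersection of rings $\OO_N$ with $N\in Y_R$.
\end{defn}

Admissible rings contain $R$, and all localizations of $R$ are admissible.

\begin{lem}\label{congruence}
The following hold:
\begin{itemize}
\item[(i)] Every congruence group has the form $\OO^*\cap(1+I)$, where $\OO$ is admissible and $I$ is an ideal of $\OO$.
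\item[(ii)] If $\OO$ is admissible and $0\neq d\in\OO$, then $\OO^*\cap(1+d\OO)$ is a congruence group. In particular, so is $\OO^*$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), intersect the rings and the ideals in \eqref{isotropy}. For (ii), write $\OO=\bigcap_i\OO_{N_i}$ and consider all points $(N_i,\chi)$ with $\chi$ trivial on $dN_i$. An element $x$ fixes all of them if and only if $xN_i=N_i$ and $(x-1)N_i\subset dN_i$ for every $i$. This says that $x\in\OO^*$ and $(x-1)/d\in\OO$.
\end{proof}

\begin{notn}
A \emph{valuation} of a field always means a discrete valuation $v$ with value group $\Z$. We write $\OO_v$ for its valuation ring and $\mm_v$ for the maximal ideal, and we put
\[
U_v^0=\OO_v^*\midtext{and}U_v^k=1+\mm_v^k\quad\text{for $k\geq 1$.}
\]
\end{notn}

\begin{ex}\label{dvr}
Suppose $\OO_v$ is a localization of $R$, and let $k\geq 1$. Choose a character $\chi$ of $\OO_v$ that is trivial on $\mm_v^k$ but not on $\mm_v^{k-1}$. Then the isotropy group of $(\OO_v,\chi)$ is $U_v^k$. The trivial character gives $U_v^0$.
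\end{ex}

\begin{ex}
For $R=\Z$, the set $Y_R$ consists of all nonzero subgroups of $\Q$, since each of these is an increasing union of cyclic groups. The fibers of $\Sigma$ are then circles and the solenoids of \cite[Section~3]{KOQ}.
\end{ex}

\section{The right regular algebras}\label{algebras}

Put $B=C_0(\Sigma)\rtimes K^*$, and let $u_x$ be the canonical unitary multiplier of $B$ associated with $x\in K^*$. Let $p$ be the characteristic function of $\Sigma_1$. It is a full projection in $B$, because the translates of $\Sigma_1$ cover $\Sigma$. Corner descriptions of the following kind are standard for semigroup $C^*$-algebras (see \cite{CEL}); we give a direct proof that applies to all $R$.

\begin{prop}\label{corner}
There is an isomorphism $\TT_R\cong pBp$.
\end{prop}

\begin{proof}
For $q\in K$ define $e_q(N,\chi)=\chi(q)$. The functions $e_q$ with $q\neq 0$ generate $C_0(\Sigma)$ by the Stone-Weierstrass theorem, and $u_xe_qu_x^*=e_{q/x}$. For $a\in R^\times$ we have $a\cdot\Sigma_1\subset\Sigma_1$, so $u_ap$ is an isometry in $pBp$.

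The elements $u_ap$ and $e_bp$, for $a\in R^\times$ and $b\in R$, generate $pBp$. Indeed,
\[
(u_cp)^*(u_ap)=pu_{a/c}p\midtext{and}(pu_xp)(e_1p)(pu_xp)^*=e_{1/x}p,
\]
so the algebra they generate contains $C(\Sigma_1)$ and every $pu_xp$.

For $\chi\in\what R$, let $\pi_\chi$ be the regular representation of $B$ on $\ell^2(K^*)$ induced from the point $(R,\chi)$. By \lemref{orbits} and amenability, $\bigoplus_\chi\pi_\chi$ is faithful. The range of $\pi_\chi(p)$ is $\ell^2(R^\times)$, and for $c\in R^\times$ we have
\[
\pi_\chi(e_bp)\delta_c=\chi(cb)\delta_c\midtext{and}\pi_\chi(u_ap)\delta_c=\delta_{ca}.
\]
These representations depend strongly continuously on $\chi$, and Haar measure on $\what R$ has full support. Hence, their direct integral is a faithful representation of $pBp$ on $L^2(\what R)\otimes\ell^2(R^\times)$. After a Fourier transform in the first variable, it sends $e_bp$ to $U_b$ and $u_ap$ to $V_a$.
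\end{proof}

We use this isomorphism to identify $\prim\TT_R$ with $\prim B$. Evaluation at $\one$ gives a surjection $B\to C^*(K^*)$. Thus, every $\eta\in\what{K^*}$ defines a character $\tau_\eta$ of $B$, whose restriction to $\TT_R$ satisfies
\[
\tau_\eta(U_b)=1\midtext{and}\tau_\eta(V_a)=\eta(a).
\]
The map $\eta\mapsto\ker\tau_\eta$ identifies $\what{K^*}$ with a closed subspace of $\prim\TT_R$.

For countable $R$ the next result follows from Williams' description of primitive ideal spaces \cite[Section~8.3]{Williams}. The argument below avoids separability.

\begin{prop}\label{prim}
The closed points of $\prim\TT_R$ are exactly the points of $\what{K^*}$. Moreover, there is a family $\DD_R\subset\CC_R$, containing all isotropy groups, such that
\[
\bigl\{\overline{\{J\}}\cap\what{K^*}:J\in\prim\TT_R\bigr\}
=\bigl\{\omega\Lambda^\perp:\omega\in\what{K^*},\ \Lambda\in\DD_R\bigr\}.
\]
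\end{prop}

\begin{proof}
Let $\pi$ be an irreducible representation of $B$ with kernel $J$. Then $J\cap C_0(\Sigma)=C_0(\Sigma\setminus Z)$ for a nonempty closed invariant set $Z$, and $\one\in Z$ by \lemref{orbits}. Let $\Lambda\in\CC_R$ be the group of elements that fix $Z$ pointwise. For $x\in\Lambda$ the unitary $\pi(u_x)$ commutes with $\pi(B)$, so it is a scalar $\omega(x)$. Extend $\omega$ to a character of $K^*$. Then $\pi$ factors through the surjection
\begin{equation}\label{quotient}
B\to C_0(Z)\rtimes(K^*/\Lambda),\qquad fu_x\mapsto\omega(x)f|_Z\,u_{x\Lambda}.
\end{equation}

Since $\pi$ is irreducible, any two nonempty invariant open subsets of $Z$ meet. For $x\notin\Lambda$, the fixed points of $x$ form a proper closed subset of $Z$, which is invariant because $K^*$ is abelian. It therefore has empty interior. So $K^*/\Lambda$ acts topologically freely on $Z$, and by \cite{as} every representation of $C_0(Z)\rtimes(K^*/\Lambda)$ that is faithful on $C_0(Z)$ is faithful. Hence, $J$ is the kernel of \eqref{quotient}.

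It follows that $J\subset\ker\tau_\eta$ if and only if $\eta\in\omega\Lambda^\perp$. In particular, every maximal ideal is of the form $\ker\tau_\eta$. Let $\DD_R$ consist of the groups $\Lambda$ that arise in this way. Composing $\pi$ with the dual action shows that all cosets of $\Lambda^\perp$ occur. Finally, for a point of $\Sigma$, the natural representation of $B$ on $\ell^2$ of its orbit is irreducible, and the corresponding group $\Lambda$ is the isotropy group of the point.
\end{proof}

In particular, every character of $\TT_R$ is some $\tau_\eta$, so the abelianization of $\TT_R$ is $C^*(K^*)$.

\section{A duality theorem for rings of integers}\label{duality-section}

In this section, $R$ is the ring of integers in a number field $K$. Let $\A=K_\infty\times\A_f$ be the adele ring, where $K_\infty=K\otimes\R$, and let $\overline R$ be the closure of $R$ in $\A_f$. Put
\[
\Omega=\{b+a\overline R:a,b\in\A_f\},
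\]
with the quotient topology from $\A_f\times\A_f$. By \cite[Section~5]{CDL} (see also \cite[Section~2]{LiInv}), there is a Morita equivalence
\[
C^*_\lambda(R\rtimes R^\times)\sim_M C_0(\Omega)\rtimes(K\rtimes K^*).
\]
Passing from the left to the right regular algebra amounts to including the infinite places.

\begin{thm}\label{duality}
For the diagonal $ax+b$-action on $K_\infty\times\Omega$, there is a Morita equivalence
\[
\TT_R\sim_M C_0(K_\infty\times\Omega)\rtimes(K\rtimes K^*).
\]
\end{thm}

\begin{proof}
For $m\geq 1$, the cosets contained in $m\inv\overline R$ form a compact open set $\Omega_m$, and these sets exhaust $\Omega$. Let $C\subset K_\infty$ be compact. If the translate of $C\times\Omega_m$ by $q\in K$ meets $C\times\Omega_m$, then $q$ lies in the finite set $m\inv R\cap(C-C)$. Thus, $K$ acts freely and properly on $K_\infty\times\Omega$. By the equivariant form of Green's theorem \cite[Chapter~4]{Williams}, the right hand side is Morita equivalent to $C_0((K_\infty\times\Omega)/K)\rtimes K^*$. By \propref{corner}, it remains to identify the orbit space with $\Sigma$.

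Let $e$ be a nontrivial character of $\A/K$, so that $(q,z)\mapsto e(qz)$ identifies $\A/K$ with $\what K$. The annihilator of $\overline R$ in $\A_f$ is $\delta\overline R$ for some finite idele $\delta$. For $a\in\A_f$, the annihilator of $a\overline R$ in $K$ is therefore
\[
N_a=\{q\in K:qa\in\delta\overline R\}.
\]
Comparing valuations shows that $a\overline R\mapsto N_a$ is a bijection onto the set of nonzero $R$-submodules of $K$. For fixed $q$, the condition $q\in N_a$ is open and closed in $a$. Since $K^*\delta$ is dense in $\A_f$ and $N_{x\delta}=x\inv R$, every $N_a$ belongs to $Y_R$. As $a\overline R$ is compact, Pontryagin duality gives
\begin{equation}\label{solenoid}
\A/(K+a\overline R)\cong\what{N_a}.
\end{equation}
Hence,
\[
(t,b+a\overline R)\mapsto\bigl(N_a,\ q\mapsto e(qt,qb)\bigr)
\]
induces a continuous $K^*$-equivariant bijection $(K_\infty\times\Omega)/K\to\Sigma$. The preimage of $\Sigma_1$ is a continuous image of the compact space $(\A/K)\times\delta\overline R$. The translates of $\Sigma_1$ form an open cover of $\Sigma$, so the bijection is a homeomorphism.
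\end{proof}

\begin{rem}
For $K=\Q$, the isomorphism \eqref{solenoid} is an adelic form of \cite[Theorem~3.3]{KOQ}. In \cite[Remark~4.5]{KOQ} that result is used to describe $C^*(N\rtimes H)$ for a single subgroup $N$ of $\Q$, and \thmref{duality} treats all $N$ at once.
\end{rem}

\section{Congruence groups and valuations}\label{valuations}

Throughout this section $R$ is of finite type. We use the following standard facts \cite{Matsumura}. The normalization $\wilde R$ is a finitely generated $R$-module, and its height one primes contract to height one primes of $R$. Let $\VV$ be the set of valuations of $K$ given by these primes. Then $\wilde R=\bigcap_{v\in\VV}\OO_v$, and each $x\in K^*$ satisfies $v(x)=0$ for all but finitely many $v\in\VV$. The set $\VV$ is infinite, since $\wilde R$ is a Jacobson ring and not a field. Finally, each $\OO_v$ is excellent, so the completion of $K$ at $v$ is a separable extension of $K$.

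Fix $c\in R^\times$ with $c\wilde R\subset R$. We call $v\in\VV$ \emph{good} if $v(c)=0$ and the residue field of $v$ is not $\F_2$. All but finitely many $v$ are good, since there are only finitely many ring homomorphisms $\wilde R\to\F_2$. Write $\pp_v=\mm_v\cap R$. If $v$ is good, then $\OO_v=R_{\pp_v}$, so by \exref{dvr} the groups
\[
U_v^0\supsetneq U_v^1\supsetneq U_v^2\supsetneq\dotsm
\]
are isotropy groups.

We say that $N\in Y_R$ is \emph{bounded at} $w\in\VV$ if $w$ is bounded below on $N$. In that case $\OO_N^*\subset U_w^0$.

\begin{lem}\label{bounded}
Let $N\in Y_R$ and $N\neq K$. Then $N$ is bounded at some $w\in\VV$. If $v$ is good and $N$ is bounded only at $v$, then $\OO_N=\OO_v$.

In particular, every proper congruence group is contained in $U_w^0$ for some $w\in\VV$.
\end{lem}

\begin{proof}
Let $q\in K^*$, and suppose that for every $w\in\VV$ there is a $q'\in N$ with $w(q')\leq w(q/c)$. We claim that $q\in N$. Any one nonzero $q'$ works for all but finitely many $w$, so finitely many elements $q_1,\dotsc,q_m\in N$ suffice. Choose $x$ such that $xR$ and $N$ have the same intersection with $\{q,q_1,\dotsc,q_m\}$. Then $w(x)\leq\min_jw(q_j)\leq w(q/c)$ for all $w$. Hence, $q\in xc\wilde R\subset xR$, and the claim follows.

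If $N$ is bounded nowhere, the claim gives $N=K$. If $N$ is bounded only at $v$ and $v(c)=0$, it shows that $N$ is a fractional ideal of $\OO_v$. The last statement follows from \eqref{isotropy}, since a point $(K,\chi)$ has isotropy group $K^*$ or $\{1\}$.
\end{proof}

\begin{lem}\label{primary}
Let $v$ be good and let $\Lambda$ be a proper congruence group. If every proper congruence group containing $\Lambda$ is contained in $U_v^0$, then $\Lambda=U_v^k$ for some $k\geq 0$.
\end{lem}

\begin{proof}
The group $\Lambda$ is nontrivial, since otherwise it would lie in $U_w^0$ for a good $w\neq v$. It is therefore an intersection of isotropy groups of points $(N,\chi)$ with $N\neq K$.

Suppose that such an $N$ is bounded at some $w\neq v$. Then the localization $N'=N_{\pp_w}$ is also bounded at $w$. So $\OO_{N'}^*$ is a proper congruence group, and it contains both $\Lambda$ and $R\setminus\pp_w$. By assumption, $R\setminus\pp_w\subset U_v^0$, that is, $\pp_v\subset\pp_w$. Both primes have height one, so they are equal. But then $\OO_v=R_{\pp_v}\subset\OO_w$, which is impossible.

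Thus, $\OO_N=\OO_v$ by \lemref{bounded}. By \eqref{isotropy}, $\Lambda$ is a nontrivial intersection of groups $U_v^k$, so it is one of them.
\end{proof}

We now transport the good valuations to an arbitrary second domain.

\begin{prop}\label{transport}
Let $S$ be an infinite integral domain with fraction field $L$, and let $\psi\colon L^*\to K^*$ be a group isomorphism that maps $\CC_S$ onto $\CC_R$. Then for every good $v$ there is a valuation $v'$ of $L$ such that $S\subset\OO_{v'}$,
\[
v\circ\psi=\pm v',\midtext{and}\psi(U_{v'}^k)=U_v^k\quad\text{for all $k\geq 0$.}
\]
\end{prop}

\begin{proof}
By \lemref{congruence}, $\psi\inv(U_v^0)=\OO^*\cap(1+I)$ with $\OO$ admissible for $S$. This group is neither $\{1\}$ nor $L^*$, so $\OO\neq L$. Hence, $\psi(\OO^*)$ is a proper congruence group containing $U_v^0$. By \lemref{bounded} it lies in some $U_w^0$, and necessarily $w=v$. Thus, $\OO^*$ is the kernel of $v\circ\psi$.

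The image of $\OO\setminus\{0\}$ under $v\circ\psi$ is a submonoid of $\Z$ that generates $\Z$ as a group but is not itself a group. We can therefore choose the sign in $v'=\pm v\circ\psi$ so that $v'(\OO\setminus\{0\})$ consists of nonnegative integers, and it then contains all large ones. If $v'(y)\geq 0$, a power of $y$ lies in $\OO$, so $y$ is integral over $\OO$. If $v'(y)<0$, a power of $y\inv$ is a nonunit of $\OO$, so $y$ is not integral over $\OO$. Hence, $\{y:v'(y)\geq 0\}\cup\{0\}$ is the integral closure of $\OO$. In particular it is a ring, so $v'$ is a valuation. A local ring is additively generated by its units, so $\OO=\OO_{v'}$. By \lemref{congruence}, all the groups $U_{v'}^j$ belong to $\CC_S$.

Let $j\geq 1$, and let $M$ be a proper congruence group of $S$ containing $U_{v'}^j$. Write $M=\OO_1^*\cap(1+I_1)$ with $\OO_1$ admissible. Then $\mm_{v'}^j\subset I_1\subset\OO_1$. If $\OO_1$ contained an element of negative valuation, we would get $I_1=\OO_1=L$ and $M=L^*$. So $\OO_1\subset\OO_{v'}$ and $M\subset U_{v'}^0$. As this holds for all such $M$, \lemref{primary} shows that each $\psi(M)$ is of the form $U_v^k$. In particular, this is true of $\psi(U_{v'}^j)$, and the proper congruence groups containing $U_{v'}^j$ form a finite chain.

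We claim that $\OO_1=\OO_{v'}$. Fix $d$ with $v'(d)=j$. For $z\in\OO_{v'}^*$ we have $zd\in\OO_1$ and
\[
U_{v'}^{2j}\subset 1+zd\OO_1\subset U_{v'}^j\subset\OO_1^*.
\]
So $1+zd\OO_1$ is a proper congruence group containing $U_{v'}^{2j}$, by \lemref{congruence}. It follows that the sets $z\OO_1$ form a finite chain. The group $\OO_{v'}^*$ permutes this chain transitively and preserves inclusions, so the chain has only one member. Thus, $\OO_{v'}^*\subset\OO_1$, which proves the claim. Consequently, $M=U_{v'}^i$ for some $i$.

The groups $\psi(U_{v'}^j)$ have trivial intersection, so every $U_v^k$ contains one of them. We conclude that $\psi$ maps the set $\{U_{v'}^i:i\geq 0\}$ onto the set $\{U_v^k:k\geq 0\}$. If the residue field of $v'$ were $\F_2$, every step in the first chain would have index at most $2$, whereas $[U_v^1:U_v^2]>2$. So both chains are strictly decreasing, and their indices must agree.
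\end{proof}

Distinct $v$ give distinct $v'$, since the unit groups differ. The valuations at infinity are not accessible in this way, and the next lemma makes up for that. Put
\[
W=\bigcap_{v\text{ good}}U_v^0.
\]

\begin{lem}\label{constant}
Let $L$ be a field with pairwise distinct valuations $v'$, indexed by the good $v\in\VV$. Let $F\colon L\setminus\{0,1\}\to W$ be a map that, for every good $v$, is continuous from the $v'$-adic to the $v$-adic topology. Then $F$ is constant.
\end{lem}

\begin{proof}
We have $W\subset\wilde R[1/s]^*$ for a suitable $s\in R^\times$, so the unit theorem \cite{Samuel} applies. If $R$ is finitely generated over $\Z$, it says that $W$ is finitely generated. If $R$ is finitely generated over a field, and $E$ is the algebraic closure of that field in $K$, it says that $W/E^*$ is free abelian of finite rank. In the latter case, every $v\in\VV$ is trivial on $E^*$, so $E^*\cap U_v^1=\{1\}$. In both cases, therefore, $W_v=W\cap U_v^1$ is finitely generated.

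For a finite nonempty set $T$ of good valuations and $k\geq 1$, put $W(T,k)=W\cap\bigcap_{v\in T}U_v^k$. Let $x,y\in L\setminus\{0,1\}$, and let $T_1$ and $T_2$ be disjoint. By weak approximation, there is a $z\in L\setminus\{0,1\}$ that is close to $x$ at every $v'$ with $v\in T_1$, and close to $y$ at every $v'$ with $v\in T_2$. By continuity we can thus arrange that
\begin{equation}\label{approx}
F(x)/F(z)\in W(T_1,k)\midtext{and}F(z)/F(y)\in W(T_2,k).
\end{equation}
There are three cases.

Suppose first that $K$ is a number field, and let $n\geq 1$. By Chevalley's theorem \cite[Th\'eor\`eme~1]{Chevalley}, there is an integer $m$, prime to any prescribed integer, such that every element of $W$ congruent to $1$ modulo $m$ is an $n$th power in $W$. Applying this twice, we find disjoint $T_1,T_2$ and $k$ with $W(T_i,k)\subset W^n$. Hence, $F(x)/F(y)\in\bigcap_nW^n=\{1\}$.

Suppose next that $K$ has characteristic zero and is not a number field. Then $R\otimes\Q$ is also of finite type, so infinitely many good $v$ have a residue field of characteristic zero. For such $v$, the groups $U_v^1/U_v^k$ are torsion-free. Thus, the groups $W\cap U_v^k$ form a decreasing sequence of direct summands of $W_v$ with trivial intersection, and they are trivial for large $k$. Taking two such valuations for $T_1$ and $T_2$ gives $F(x)=F(y)$.

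Finally, suppose that $K$ has characteristic $\ell>0$, so that $R$ is finitely generated over a field. Let $n$ be a power of $\ell$, let $v$ be good, and let $K_v$ be the completion. The set $K_v^n$ of $n$th powers is closed in $K_v$, and $K\cap K_v^n=K^n$ by separability. Since $(t-1)^n=t^n-1$, we have $W_v\cap K^n=W_v^n$. So $W_v^n$ is a closed subgroup of finite index in $W_v$. It is therefore open, that is, $W\cap U_v^k\subset W^n$ for large $k$. By \eqref{approx},
\[
F(x)/F(y)\in\bigcap_jW^{\ell^j}\subset E^*.
\]
This holds for all $x$ and $y$, so both quotients in \eqref{approx} lie in $E^*$. As $E^*\cap U_v^1=\{1\}$, they are equal to $1$.
\end{proof}

\section{The reconstruction theorem}\label{main}

\begin{thm}\label{reconstruction}
Let $R$ be an integral domain of finite type and let $S$ be any integral domain, with fraction fields $K$ and $L$. Suppose that
\[
h\colon\prim\TT_R\to\prim\TT_S
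\]
is a homeomorphism. Then there are a ring isomorphism $\sigma\colon S\to R$, a sign $\epsilon\in\{\pm1\}$, and a character $\omega$ of $L^*$, all unique, such that $h$ is given on closed points by
\[
h(\eta)=\omega\cdot(\eta\circ\sigma)^\epsilon\quad\text{for $\eta\in\what{K^*}$.}
\]
\end{thm}

\begin{proof}
The ring $S$ is infinite, since otherwise $\TT_S$ would be finite-dimensional. We first produce an isomorphism of multiplicative groups, then show that it or its pointwise inverse is additive, and finally compare the two rings inside the common fraction field.

\begin{step}
By \propref{prim}, $h$ restricts to a homeomorphism $\what{K^*}\to\what{L^*}$ that matches the cosets associated with $\DD_R$ and with $\DD_S$. We check the remaining hypothesis of \thmref{affine}. Let $v$ and $w$ be distinct good valuations. The groups $U_v^k$ and $U_w^k$ belong to $\DD_R$, and their product is $K^*$ by weak approximation. Any given $x\neq 1$ lies in neither of them when $k$ is large. They are also torsion-free for large $k$. Indeed, an element of prime order in $U_v^1$ must have order equal to the residue characteristic, and $K$ has only finitely many such elements.

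\thmref{affine} now gives a character $\omega$ and a group isomorphism $\psi\colon L^*\to K^*$ such that
\[
h(\eta)=\omega\cdot(\eta\circ\psi)\midtext{and}\psi(\DD_S)=\DD_R.
\]
Taking intersections, we get $\psi(\CC_S)=\CC_R$. For each good $v$, let $v'$ be the valuation from \propref{transport}, and write $v\circ\psi=\epsilon_vv'$. Note that $\psi$ is continuous from the $v'$-adic to the $v$-adic topology. Moreover, $\psi(-1)=-1$, since $-1$ is the only possible element of order two in a field.
\end{step}

\begin{step}
For $y\in L\setminus\{0,1\}$ put
\[
y_1=y,\quad y_2=\frac{1}{1-y},\midtext{and}y_3=1-\frac1y.
\]
Then $y_1y_2y_3=-1$ and $1-y_i=y_{i+1}\inv$, with indices modulo $3$. Define
\[
F(y)=-\prod_{i=1}^3\bigl(1-\psi(y_i)\bigr)\in K^*.
\]
We claim that $v(F(y))=0$ for every good $v$, whatever the sign $\epsilon_v$ may be.

If $v'(y_i)=0$ for all $i$, then also $v'(1-y_i)=0$ for all $i$. So each $\psi(y_i)$ lies in $U_v^0\setminus U_v^1$, and all three factors are units. Otherwise, $v'(y_i)=k>0$ for some $i$. Then
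\[
v'(y_{i+1})=0,\quad v'(y_{i+2})=-k,\midtext{and}v'(1-y_{i+1})=k.
\]
Thus, $\psi(y_{i+1})\in U_v^k\setminus U_v^{k+1}$, and the corresponding factor has valuation $k$. One of $\psi(y_i)$ and $\psi(y_{i+2})$ has valuation $k$ and the other has valuation $-k$, so the two remaining factors have valuations $0$ and $-k$. This proves the claim.

Hence, $F$ takes values in $W$. By \lemref{constant}, it is equal to a constant $\kappa\in K^*$.
\end{step}

\begin{step}
Write $a=\psi(y)$ and $b=\psi(1-y)$. Then $\psi(y_2)=1/b$ and $\psi(y_3)=-b/a$, so the equation $F(y)=\kappa$ reads
\[
(1-a)(1-b)(a+b)=\kappa ab.
\]
Equivalently, $Q(a,b)=0$, where
\[
Q(t,X)=X^2-\Bigl(1-t-\frac{\kappa t}{1-t}\Bigr)X-t\in K(t)[X].
\]
Since $\psi$ is bijective, $Q(a,X)$ has a root in $K$ for every $a\in K\setminus\{0,1\}$.

The field $K$ is a number field or a finitely generated transcendental extension of a field, so it is Hilbertian \cite[Theorem~13.4.2]{FJ}. If $Q$ were irreducible over $K(t)$, it would be separable, as the coefficient of $X$ is nonzero, and it would have infinitely many irreducible specializations. So $Q$ splits over $K(t)$.

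Its roots lie in the integrally closed ring $K[t,(1-t)\inv]$, and their product is the prime element $-t$. One of them is therefore a unit $\lambda(1-t)^j$, with $\lambda\in K^*$ and $j\in\Z$. Taking the sum of the roots gives
\[
\lambda(1-t)^j-\lambda\inv t(1-t)^{-j}=1-t-\frac{\kappa t}{1-t}.
\]
At $t=0$ we find $\lambda=1$. The right hand side has a simple pole at $t=1$, so $j=\pm1$. It also has a simple pole at infinity, which excludes $j=-1$. Hence, $j=1$ and $\kappa=1$, and the roots of $Q$ are $1-t$ and $t/(t-1)$. We conclude that every $y\in L\setminus\{0,1\}$ satisfies
\begin{equation}\label{alternative}
\psi(y)+\psi(1-y)=1\midtext{or}\psi(y)\inv+\psi(1-y)\inv=1.
\end{equation}
\end{step}

\begin{step}
Suppose that $v'(y)>0$. Then $\psi(1-y)\in U_v^1$, so the first equation in \eqref{alternative} forces $\epsilon_v=1$, and the second forces $\epsilon_v=-1$. Given two good valuations $v$ and $w$, there is a $y\neq 0$ with $v'(y)>0$ and $w'(y)>0$. Hence, $\epsilon_v$ has the same value $\epsilon$ for all good $v$.

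Define $\sigma\colon L\to K$ by $\sigma(y)=\psi(y)^\epsilon$ and $\sigma(0)=0$, and fix distinct good $v$ and $w$. By the above,
\[
\sigma(1-y)=1-\sigma(y)
\]
whenever $v'(y)>0$. Such $y$ are $w'$-adically dense, so by continuity the identity holds on $L\setminus\{0,1\}$, and it clearly holds at $0$ and $1$. Since $\sigma$ is multiplicative and $\sigma(-1)=-1$, it follows that $\sigma$ is a field isomorphism. Inversion preserves subgroups, so we still have $\sigma(\CC_S)=\CC_R$.
\end{step}

\begin{step}
We use $\sigma$ to identify $L$ with $K$, so that $\CC_S=\CC_R$. Let $s\in S$, and let $\mm$ be a maximal ideal of $R$. Since $\mm\neq 0$, there is a nonzero $d\in\mm$ with $ds,ds^2\in\mm$. By \lemref{congruence}, applied first to $R$ and then to $S$, we have
\[
1+dR_\mm=\OO^*\cap(1+I)
\]
for a ring $\OO\supset S$ and an ideal $I$ of $\OO$. Then $dR_\mm\subset I$, and hence $ds\in I$. Furthermore,
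\[
(1+ds)\inv=1-ds+d\cdot\frac{ds^2}{1+ds}\in 1-ds+dR_\mm\subset\OO.
\]
So $1+ds$ belongs to $\OO^*\cap(1+I)=1+dR_\mm$, which means that $s\in R_\mm$. As $\mm$ was arbitrary, $S\subset R$.

The only property of $R$ used here is that it is not a field. By \propref{transport}, $S$ is not a field either, so the same argument gives $R\subset S$.

Finally, $h$ determines $\omega$ and $\psi$. The maps $\psi$ and $y\mapsto\psi(y)\inv$ cannot both be additive, since this would give $y^2-y+1=0$ for all $y\neq 0,1$ in the infinite field $L$. So $\sigma$ and $\epsilon$ are unique as well.
\qedhere
\end{step}
\end{proof}

\section{Isomorphisms and automorphisms}\label{isomorphisms}

\begin{cor}\label{complete}
Let $R$ be an integral domain of finite type and let $S$ be any integral domain. The following are equivalent:
\begin{itemize}
\item[(i)] $R$ and $S$ are isomorphic as rings.
\item[(ii)] $\TT_R$ and $\TT_S$ are isomorphic.
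\item[(iii)] $\TT_R$ and $\TT_S$ are Morita equivalent.
\item[(iv)] $\prim\TT_R$ and $\prim\TT_S$ are homeomorphic.
\end{itemize}
\end{cor}

\begin{proof}
Each condition implies the next, and (iv) implies (i) by \thmref{reconstruction}.
\end{proof}

Together with \thmref{duality}, this gives:

\begin{cor}
A number field $K$ is determined up to isomorphism by the primitive ideal space of $C_0(K_\infty\times\Omega)\rtimes(K\rtimes K^*)$.
\end{cor}

Without the factor $K_\infty$, the primitive ideal space does not depend on $K$ at all \cite{EL}.

\begin{rem}
Every triple $(\sigma,\epsilon,\omega)$ occurs in \thmref{reconstruction}. Ring isomorphisms induce isomorphisms of the algebras, and a character $\omega$ induces the gauge automorphism $U_b\mapsto U_b$, $V_a\mapsto\omega(a)V_a$. The sign $\epsilon=-1$ comes from complex conjugation on $\ell^2(R\times R^\times)$, which gives a conjugate-linear automorphism fixing the generators. By the next result, it never comes from a $*$-isomorphism.
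\end{rem}

\begin{prop}\label{star-iso}
Let $R$ be of finite type, and let $\alpha\colon\TT_S\to\TT_R$ be a $*$-isomorphism. Then there are a unique ring isomorphism $\sigma\colon S\to R$ and a unique character $\omega$ of $L^*$ such that the induced map $C^*(L^*)\to C^*(K^*)$ of abelianizations is given by
\[
u_y\mapsto\omega(y)u_{\sigma(y)}.
\]
In particular, there is a split surjection $\out(\TT_R)\to\what{K^*}\rtimes\aut(R)$.
\end{prop}

\begin{proof}
By \thmref{reconstruction}, the induced map is $u_y\mapsto\omega(y)u_{\sigma(y)}^\epsilon$. Suppose that $\epsilon=-1$. Then for every $a\in R^\times$ the unitary $u_a^*$ lifts to an isometry in $\TT_R$.

Let $v$ be good, and choose $a\in R^\times$ with $v(a)=1$. The orbit of the point $(\OO_v,1)\in\Sigma$ gives a representation of $\TT_R$ on $\ell^2(\N)$ in which each $U_b$ acts trivially and each $V_x$ acts as the $v(x)$th power of the unilateral shift. Its image is the Toeplitz algebra, and its composition with the symbol map factors through the abelianization. Therefore, any lift of $u_a^*$ acts as a Fredholm operator with symbol $z\inv$. Such an operator has index $1$, so it is not an isometry. Hence, $\epsilon=1$.

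Inner automorphisms act trivially on the abelianization, and the gauge automorphisms and ring automorphisms provide the splitting.
\end{proof}

\begin{ex}
Fields must be excluded from \thmref{reconstruction}. If $R=K$ is an infinite field, then $\Sigma=\what K$, and every nontrivial character has a dense orbit and trivial isotropy. By the proof of \propref{prim}, $\prim\TT_K$ consists of $\what{K^*}$ and one dense point, so it depends only on the group $K^*$. For instance, $\Q$ and $\F_3(t)$ give homeomorphic spaces.
\end{ex}

\begin{rem}\label{left}
\corref{complete} fails for the left regular algebras. By \cite{LiAxb}, for $R=\Q[x]$ and $R=\Q[x,y]$ the algebra $C^*_\lambda(R\rtimes R^\times)$ is a unital Kirchberg algebra in the UCT class, and the inclusion of $C^*(R\rtimes R^*)$ induces an isomorphism in $K$-theory. The two groups $R\rtimes R^*$ are isomorphic, and hence so are the two algebras, by the Kirchberg-Phillips theorem.
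\end{rem}

\begin{q}
\lemref{constant} relies on the unit theorem. Does \thmref{reconstruction} still hold for rings with large unit groups, such as $\C[[x,y]]$ or $\Z_p[[x]]$?
\end{q}

\begin{appendix}

\section{Homeomorphisms that preserve cosets}\label{appendix}

Here we prove the result used in the first step of \thmref{reconstruction}. For a discrete abelian group $G$ and $z\in G$, let $\hat z$ denote the function $\eta\mapsto\eta(z)$ on $\what G$. Recall that $\what G$ is connected if and only if $G$ is torsion-free. In that case, by the theorem of Bohr and van Kampen \cite{vK}, every continuous map $\what G\to\T$ has the form $\hat ze^{ib}$, with a unique $z\in G$ and some $b\in C(\what G,\R)$.

\begin{thm}\label{affine}
Let $G\neq\{1\}$ and $H$ be discrete abelian groups, with families of subgroups $\DD$ and $\EE$, respectively. Assume that for every $x\in G\setminus\{1\}$ there are torsion-free $\Lambda_1,\Lambda_2\in\DD$ such that
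\[
\Lambda_1\Lambda_2=G\midtext{and}x\notin\Lambda_1\cup\Lambda_2.
\]
Let $h\colon\what G\to\what H$ be a homeomorphism that maps the family of all cosets of the groups $\Lambda^\perp$, $\Lambda\in\DD$, onto the family of all cosets of the groups $M^\perp$, $M\in\EE$. Then there are $\omega\in\what H$ and an isomorphism $\psi\colon H\to G$ such that
\[
h(\eta)=\omega\cdot(\eta\circ\psi)\midtext{and}\psi(\EE)=\DD.
\]
\end{thm}

\begin{proof}
For $y\in H$ put $f_y=\hat y\circ h$. Then $y\mapsto f_y$ is a homomorphism $H\to C(\what G,\T)$, and we must show that each $f_y$ is a scalar multiple of a character.

Let $\Lambda\in\DD$ be torsion-free. For $\eta\in\what G$, write $h(\eta\Lambda^\perp)=h(\eta)M_\eta^\perp$ with $M_\eta\in\EE$. We claim that $M_\eta$ does not depend on $\eta$. Fix $y\in H$. The set $f_y(\eta)\inv f_y(\eta\Lambda^\perp)$ is a subgroup of $\T$, which is trivial if and only if $y\in M_\eta$. So the continuous function
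\[
\eta\mapsto\sup_{\xi\in\Lambda^\perp}\lvert f_y(\eta\xi)-f_y(\eta)\rvert
\]
is $0$ when $y\in M_\eta$ and at least $1$ otherwise. Hence, $\{\eta:y\in M_\eta\}$ is open and closed. This set is $\Lambda^\perp$-invariant and $\what G/\Lambda^\perp=\what\Lambda$ is connected, so the claim follows.

Denote the common value of the groups $M_\eta$ by $\Lambda'$. For $y\in\Lambda'$ the function $f_y$ factors through $\what\Lambda$, so
\begin{equation}\label{polar}
f_y=\hat ze^{ib}
\end{equation}
with $z\in\Lambda$ and a function $b\in C(\what G,\R)$ whose Fourier coefficients vanish outside $\Lambda$. If $\Lambda_1,\Lambda_2\in\DD$ are torsion-free and $\Lambda_1\Lambda_2=G$, then $\Lambda_1^\perp$ and $\Lambda_2^\perp$ meet in a single point. So do their images under $h$, and therefore $\Lambda_1'\Lambda_2'=H$. In particular, every $f_y$ can be written in the form \eqref{polar} with some $z\in G$ and $b\in C(\what G,\R)$.

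Suppose that $\hat ze^{ib}=1$. Then $\hat z$ is trivial on the identity component of $\what G$, by uniqueness in the Bohr-van Kampen theorem. So $b$ is constant on every component, and its Fourier coefficients vanish at all elements of infinite order. It follows that for $x\in G$ of infinite order, the $x$th Fourier coefficient of $b$ in \eqref{polar} depends only on $y$. This defines a homomorphism
\[
c_x\colon H\to\C,
\]
which vanishes on $\Lambda'$ whenever $x\notin\Lambda$. Choosing $\Lambda_1$ and $\Lambda_2$ as in the hypothesis, we get $c_x=0$.

Now let $\Lambda\in\DD$ be torsion-free and let $y\in\Lambda'$. The function $b$ first chosen in \eqref{polar} then has Fourier coefficients supported on the torsion elements of $\Lambda$, so it is constant. Such elements $y$ generate $H$. Hence, for all $y\in H$ we have
\[
f_y=\omega(y)\what{\psi(y)}
\]
with unique $\omega(y)\in\T$ and $\psi(y)\in G$. Both $\omega$ and $\psi$ are homomorphisms, and $h(\eta)=\omega\cdot(\eta\circ\psi)$. As $h$ is bijective, so is $\psi$. Finally, $h(\Lambda^\perp)=\omega\cdot\psi\inv(\Lambda)^\perp$ for every subgroup $\Lambda$ of $G$, which gives $\psi(\EE)=\DD$.
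\end{proof}

\end{appendix}

\begin{thebibliography}{99}

\bibitem{aHLR}
A.~an Huef, M.~Laca, and I.~Raeburn, \emph{Boundary quotients of the right Toeplitz algebra of the affine semigroup over the natural numbers}, New Zealand J. Math. \textbf{52} (2021), 109--143.

\bibitem{as}
R.~J. Archbold and J.~S. Spielberg, \emph{Topologically free actions and ideals in discrete $C^*$-dynamical systems}, Proc. Edinburgh Math. Soc. \textbf{37} (1994), 119--124.

\bibitem{BOS}
S.~Barlak, T.~Omland, and N.~Stammeier, \emph{On the $K$-theory of $C^*$-algebras arising from integral dynamics}, arXiv:1512.04496.

\bibitem{BKT}
C.~Bruce, Y.~Kubota, and T.~Takeishi, \emph{Groupoid homology and $K$-theory for algebraic actions from number theory}, arXiv:2407.01952.

\bibitem{BLcong}
C.~Bruce and X.~Li, \emph{On $K$-theoretic invariants of semigroup $C^*$-algebras from actions of congruence monoids}, arXiv:1906.00445.

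\bibitem{BLrigid}
C.~Bruce and X.~Li, \emph{Algebraic actions II. Groupoid rigidity}, arXiv:2301.04459.

\bibitem{BT}
C.~Bruce and T.~Takeishi, \emph{Constructing number field isomorphisms from $*$-isomorphisms of certain crossed product $C^*$-algebras}, Comm. Math. Phys. \textbf{405} (2024).

\bibitem{BTfull}
C.~Bruce and T.~Takeishi, \emph{On the $C^*$-algebra associated with the full adele ring of a number field}, J. Noncommut. Geom. \textbf{19} (2025), 383--399.

\bibitem{Chevalley}
C.~Chevalley, \emph{Deux th\'eor\`emes d'arithm\'etique}, J. Math. Soc. Japan \textbf{3} (1951), 36--44.

\bibitem{cuntzq}
J.~Cuntz, \emph{$C^*$-algebras associated with the $ax+b$-semigroup over $\N$}, $K$-theory and noncommutative geometry, Eur. Math. Soc., Z\"urich, 2008, 201--215.

\bibitem{CDL}
J.~Cuntz, C.~Deninger, and M.~Laca, \emph{$C^*$-algebras of Toeplitz type associated with algebraic number fields}, Math. Ann. \textbf{355} (2013), 1383--1423.

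\bibitem{CEL}
J.~Cuntz, S.~Echterhoff, and X.~Li, \emph{On the $K$-theory of crossed products by automorphic semigroup actions}, Q. J. Math. \textbf{64} (2013), 747--784.

\bibitem{CLintegral}
J.~Cuntz and X.~Li, \emph{The regular $C^*$-algebra of an integral domain}, Quanta of maths, Clay Math. Proc. \textbf{11}, Amer. Math. Soc., 2010, 149--170.

\bibitem{CLintegral2}
J.~Cuntz and X.~Li, \emph{$C^*$-algebras associated with integral domains and crossed products by actions on adele spaces}, J. Noncommut. Geom. \textbf{5} (2011), 1--37.

\bibitem{EL}
S.~Echterhoff and M.~Laca, \emph{The primitive ideal space of the $C^*$-algebra of the affine semigroup of algebraic integers}, Math. Proc. Cambridge Philos. Soc. \textbf{154} (2013), 119--126.

\bibitem{FJ}
M.~D. Fried and M.~Jarden, \emph{Field arithmetic}, third edition, Springer, 2008.

\bibitem{Hoshi}
Y.~Hoshi, \emph{On the field-theoreticity of homomorphisms between the multiplicative groups of number fields}, Publ. Res. Inst. Math. Sci. \textbf{50} (2014), 269--285.

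\bibitem{KOQ}
S.~Kaliszewski, T.~Omland, and J.~Quigg, \emph{Cuntz-Li algebras from $a$-adic numbers}, arXiv:1211.4806.

\bibitem{KT}
Y.~Kubota and T.~Takeishi, \emph{Reconstructing the Bost-Connes semigroup actions from $K$-theory}, Adv. Math. \textbf{366} (2020), 107070.

\bibitem{LiInv}
X.~Li, \emph{On $K$-theoretic invariants of semigroup $C^*$-algebras attached to number fields}, Adv. Math. \textbf{264} (2014), 371--395.

\bibitem{LiAxb}
X.~Li, \emph{Semigroup $C^*$-algebras of $ax+b$-semigroups}, Trans. Amer. Math. Soc. \textbf{368} (2016), 4417--4437.

\bibitem{LiLuck}
X.~Li and W.~L\"uck, \emph{$K$-theory for ring $C^*$-algebras: the case of number fields with higher roots of unity}, J. Topol. Anal. \textbf{4} (2012), 449--479.

\bibitem{Matsumura}
H.~Matsumura, \emph{Commutative algebra}, second edition, Benjamin/Cummings, 1980.

\bibitem{Samuel}
P.~Samuel, \emph{\`A propos du th\'eor\`eme des unit\'es}, Bull. Sci. Math. \textbf{90} (1966), 89--96.

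\bibitem{Uchida}
K.~Uchida, \emph{Isomorphisms of Galois groups of algebraic function fields}, Ann. of Math. \textbf{106} (1977), 589--598.

\bibitem{vK}
E.~R. van Kampen, \emph{On almost periodic functions of constant absolute value}, J. London Math. Soc. \textbf{12} (1937), 3--6.

\bibitem{Williams}
D.~P. Williams, \emph{Crossed products of $C^*$-algebras}, Math. Surveys Monogr. \textbf{134}, Amer. Math. Soc., 2007.

\end{thebibliography}

\end{document}
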